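# Exact Solution for Relativistic N-Body Motion in Dilaton Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the equations of motion for any number of point masses in the $(1+1)$ dimensional dilaton gravity whose two-body problem was solved by Mann and Ohta. Between crossings of the bodies, the trajectories, the metric and the dilaton are elementary functions, and an algebraic rule carries them through each crossing. Every solution remains bound and extends to infinite proper time. An explicit canonical transformation turns the Hamiltonian, previously defined by a transcendental equation, into a sum of $N$ elementary terms. The local results extend to charged bodies and a cosmological constant.

---

Few relativistic theories of gravity allow the motion of self-gravitating bodies to be found exactly. One that does is the $(1+1)$ dimensional $R=T$ theory, for which Mann and Ohta obtained the two-body Hamiltonian as the root of a transcendental equation [1, 2]. Explicit two-body trajectories followed, with a cosmological constant [3] and with charges [4]. For three bodies the determining equation of the Hamiltonian is known, but the motion has been integrated numerically [5]. For general $N$ there is a procedure for solving the constraints [6], while work on the statistical mechanics has used a post-Newtonian Hamiltonian [7]. The subject is reviewed in [8]. We know of no previous exact solution for the general motion when $N\ge3$.

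We give such a solution here, for all $N$ and arbitrary positive masses. It is exact in the same sense as the solution for Newtonian mass sheets: closed formulae take the system from each crossing to the next. We prove that this process never breaks down. We then construct canonical pairs $(J_a,\theta_a)$ in which, with the bodies numbered from left to right, the Hamiltonian to all orders in $\kappa=8\pi G$ is

$$
H=\sum_{a=1}^N m_a\cosh\theta_a\,\exp\Big[\frac{\kappa}{4}\Big(\sum_{b>a}J_b-\sum_{b<a}J_b\Big)\Big].\tag{1}
$$

A Hamiltonian of this form was introduced on algebraic grounds by Ballesteros and Ragnisco [9]. What is new in (1) is that it governs gravitating bodies.

The action of the theory is

$$
I=\frac1{2\kappa}\int d^2x\sqrt{-g}\,\Big\{\Psi R+\frac12(\nabla\Psi)^2\Big\}-\sum_a m_a\int d\tau_a .\tag{2}
$$

The bodies follow geodesics, and the fields obey

$$
R=\nabla^2\Psi,\qquad \frac12\nabla_\mu\Psi\nabla_\nu\Psi-g_{\mu\nu}\Big(\frac14(\nabla\Psi)^2-\nabla^2\Psi\Big)-\nabla_\mu\nabla_\nu\Psi=\kappa T_{\mu\nu},\tag{3}
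$$

where $T_{\mu\nu}$ is the stress-energy of the point masses. As in the earlier work, the fields are continuous and piecewise smooth, and a derivative at a body means the average of its two one-sided values. Bodies pass through one another with continuous velocities.

We recall the canonical reduction of [1, 2]. Let $N_0$ and $N_1$ be the lapse and shift, and let $\pi$ and $\Pi$ be conjugate to $\gamma=g_{11}$ and $\Psi$. When $\gamma=1$, the normal derivative of $\Psi$ is $-2\kappa\pi$ and the expansion of a slice is $\kappa(\pi-\Pi)$. In the gauge $\gamma=1$, $\Pi=0$, the positions $z_a$ and momenta $p_a$ are canonical, and the constraints are

$$
\Psi''-\frac14\Psi'^2+\kappa^2\pi^2+\kappa\sum_aE_a\delta(x-z_a)=0,\qquad 2\pi'+\sum_ap_a\delta(x-z_a)=0,\tag{4}
$$

with $E_a=\sqrt{p_a^2+m_a^2}$. The energy and momentum are $H=-\kappa^{-1}\int\Psi''dx$ and $P=\sum_a p_a$. Outside the bodies the boundary condition of [1] requires $\Psi'^2=4\kappa^2\pi^2$. Its remaining content concerns additive constants that do not affect the motion.

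From now on we choose the unit of length so that $\kappa=4$. We take $N\ge2$ and $z_1<\dots<z_N$, and label the regions between and outside the bodies by $j=0,\dots,N$, so that body $a$ separates region $a-1$ from region $a$.

Our first task is to solve the constraints. Write $p_a=m_a\sinh\eta_a$ and

$$
\lambda=-2\pi-\tfrac14\Psi',\qquad \mu=-2\pi+\tfrac14\Psi',\qquad D=e^{\Psi/2}.\tag{5}
$$

Then $D'=(\mu-\lambda)D$, and (4) becomes

$$
\lambda'=\lambda\mu+\sum_am_ae^{\eta_a}\delta(x-z_a),\qquad \mu'=-\lambda\mu-\sum_am_ae^{-\eta_a}\delta(x-z_a).\tag{6}
$$

The boundary condition says that $\lambda\mu=0$ in regions $0$ and $N$. If $\lambda=0$ in region $0$, then (6) gives $\lambda>0$ for $x>z_1$. It follows that $\mu=0$ in region $N$ and that $\mu>0$ for $x<z_N$. This is the case $\epsilon=1$ of [1]. The other case is its time reverse and needs no separate treatment.

The definitions of $H$ and $P$ show that $\lambda=H+P$ in region $N$ and $\mu=H-P$ in region $0$. Integrating (6) therefore gives

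$$
P^\pm\equiv H\pm P=\sum_am_ae^{\pm\eta_a}+\sum_{j=1}^{N-1}y_j,\qquad y_j\equiv\int_{z_j}^{z_{j+1}}\lambda\mu\,dx>0 .\tag{7}
$$

Across an inner region $j$, the function $\lambda$ rises from $\xi_j$ to $\xi_j+y_j$, and $\mu$ falls from $\zeta_j+y_j$ to $\zeta_j$, where

$$
\xi_j=\sum_{a\le j}m_ae^{\eta_a}+\sum_{i<j}y_i,\qquad \zeta_j=\sum_{a>j}m_ae^{-\eta_a}+\sum_{i>j}y_i .\tag{8}
$$

The sum $K_j=\lambda+\mu$ is constant in each region. In an inner region $\lambda\mu/D$ is also constant, and $(\log\lambda/\mu)'=K_j$. Hence

$$
z_{j+1}-z_j=\frac{\log\big[(1+y_j/\xi_j)(1+y_j/\zeta_j)\big]}{\xi_j+\zeta_j+y_j},\qquad \frac{D(z_{j+1})}{D(z_j)}=\frac{1+y_j/\xi_j}{1+y_j/\zeta_j}.\tag{9}
$$

Conversely, any real $\eta_a$ and $z_1$ and any positive $y_j$ give a solution of the constraints. These $2N$ free parameters cover all branches of the Hamiltonian at once.

We next evolve these data. The first equation in (3) states that $e^\Psi g_{\mu\nu}$ is flat, so we may write

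$$
ds^2=-\frac{dU\,dV}{D^2},\qquad U=T-Y,\quad V=T+Y .\tag{10}
$$

On a slice of constant $T$, with $dx=dY/D$, the normal derivative of $\Psi$ is $2\partial_TD$ and the expansion is $-\partial_TD$. These slices therefore have $\Pi=0$, and

$$
\lambda=\partial_UD,\qquad \mu=\partial_VD,\qquad dY_a/dT=\tanh\eta_a .
$$

With $\delta_a=m_a\delta(Y-Y_a)/(2\cosh\eta_a)$, the remaining equations in (3) read

$$
\partial_U^2D=-\sum_ae^{2\eta_a}\delta_a,\qquad \partial_V^2D=-\sum_ae^{-2\eta_a}\delta_a,\qquad \partial_U\partial_VD-\frac{\lambda\mu}{D}=\sum_a\delta_a .\tag{11}
$$

In region $j$, then, $D$ equals a polynomial $D_j$ spanned by $1,U,V,UV$. For any such polynomial

$$
Q(f)\equiv\partial_Uf\,\partial_Vf-f\,\partial_U\partial_Vf
$$

is a constant, and (11) requires $Q(D_j)=0$. Let $[\;]$ denote the jump from left to right across body $a$. The $U$ and $V$ derivatives of a unit step at that body are $-e^{\eta_a}\delta_a/m_a$ and $e^{-\eta_a}\delta_a/m_a$. The singular parts of all three equations (11) thus reduce to

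$$
[D]=0,\qquad[\lambda]=m_ae^{\eta_a},\qquad[\mu]=-m_ae^{-\eta_a}.\tag{12}
$$

A related Euclidean gluing of constant-curvature regions describes line defects in Liouville theory [10].

The values $D,\lambda,\mu$ at any one point $(\bar U,\bar V)$ of region $j$ determine its polynomial:

$$
D_j=D+\lambda(U-\bar U)+\mu(V-\bar V)+c_j(U-\bar U)(V-\bar V),\qquad c_j=\lambda\mu/D .\tag{13}
$$

This reproduces the initial data throughout the region, because (6) gives $d\lambda/dY=-d\mu/dY=c_j$ there. Since $D$ decays exponentially as $|x|\to\infty$, we may fix the origins of $U$ and $V$ by taking $U=\int_x^\infty D\,dx$ and $V=\int_{-\infty}^xD\,dx$ on the initial slice. Then $c_0=c_N=0$ and

$$
D_0=P^-V,\qquad D_j=c_j(U+\alpha_j)(V+\beta_j)\quad(0<j<N),\qquad D_N=P^+U .\tag{14}
$$

Define $A_j=\partial_U\log D_j$ and $B_j=\partial_V\log D_j$. By (12), $A$ jumps upward and $B$ downward at each body, so

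$$
\alpha_1>\dots>\alpha_{N-1}>0,\qquad 0<\beta_1<\dots<\beta_{N-1}.
$$

Throughout the quadrant $U,V>0$, therefore, every $D_j$ is positive, $A_j$ increases strictly with $j$, and $B_j$ decreases strictly with $j$.

The worldline of body $a$ must be the curve $D_a=D_{a-1}$. Evaluating $Q$ at its initial point gives

$$
Q(D_a-D_{a-1})=-m_a^2 .\tag{15}
$$

Since $Q$ is constant, $[\lambda][\mu]=-m_a^2$ along the entire curve. Its slope is $dV/dU=-[\lambda]/[\mu]$, so it is timelike and (12) holds all along it. Moreover, $2p_a=\partial_T(D_a-D_{a-1})$ is linear in $T$ and independent of $Y$. Marking initial values with a bar, we obtain the trajectories

$$
p_a(T)=\bar p_a+(c_a-c_{a-1})(T-\bar T),\qquad Y_a(T)=\bar Y_a+(T-\bar T)\,\frac{p_a(T)+\bar p_a}{E_a(T)+\bar E_a}.\tag{16}
$$

These are geodesics. Indeed, the geodesic equation of (10) is

$$
D\,\frac{dp_a}{dT}=(E_a+p_a)\mu-(E_a-p_a)\lambda ,
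$$

and with averaged $\lambda$ and $\mu$ its right side is $[\lambda\mu]=D(c_a-c_{a-1})$.

In the flat coordinates the bodies move as if neighbours were joined by strings of constant tension $c_j$. The energy of such a string is $y_j=c_j(Y_{j+1}-Y_j)$, and inserting this into (9) gives the proper separations.

To recover the coordinates of [1], note that the frame used there has $N_1=N_0-1$ on the right and $N_1=1-N_0$ on the left. Thus $t-x$ depends only on $U$ in region $N$, and $t+x$ only on $V$ in region $0$. On each slice $U\propto e^{-P^+x}$ and $V\propto e^{P^-x}$ in these respective regions. If $X_a=(U_a,V_a)$ is the location of body $a$, it follows that

$$
t-z_N=\frac{\log U_N}{P^+}+\text{const},\qquad t+z_1=\frac{\log V_1}{P^-}+\text{const}.\tag{17}
$$

Equations (9), (16) and (17) express $t$ and all the $z_a,p_a$ as elementary functions of $T$.

Bodies $a$ and $a+1$ cross where $D_{a-1}=D_a=D_{a+1}$. Eliminating $V$ locates this point by a quadratic equation. There region $a$ closes and a new region opens, with the two jumps (12) taken in the opposite order. The new polynomial is given by (13) at the crossing point, with

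$$
\lambda_a^{\rm new}=\lambda_{a-1}+\lambda_{a+1}-\lambda_a,\qquad \mu_a^{\rm new}=\mu_{a-1}+\mu_{a+1}-\mu_a ,\tag{18}
$$

where $\lambda_j=\partial_UD_j$ and $\mu_j=\partial_VD_j$. All other polynomials are unchanged.

If several bodies meet with distinct velocities, we likewise add their jumps in the outgoing order. The total jump does not depend on the order, so the neighbouring regions still match. In every case the continuation is unique and satisfies (15). Since $D_0$ and $D_N$ never change, $H$ and $P$ are conserved.

We now show that this construction continues for all $0<T<\infty$. Equation (7) gives

$$
\frac{m_a}{P^-}\le e^{\eta_a}\le \frac{P^+}{m_a},\qquad 0\le\lambda\le P^+,\qquad 0\le\mu\le P^- .
$$

Let $m$ be the smallest mass. Between the outermost bodies $\lambda\ge m^2/P^-$ and $\mu\ge m^2/P^+$, while $\int\lambda\mu\,dx\le H$. The system is therefore bound:

$$
z_N-z_1\le H(H^2-P^2)/m^4 .\tag{19}
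$$

We also have $2T=\int D\,dx$ and $|D'/D|\le2H$, and $D$ decays at the fixed rates $P^\pm$ outside the bodies. Hence $D(X_a)/T$ lies between two positive constants that depend only on $H$, $P$ and the masses. By (13) and (14), the ratios $U_a/T$ and $V_a/T$ are bounded away from zero, and $Tc_j$ is bounded above. The bodies cannot leave the quadrant, and the forces in (16) stay finite. What remains to be excluded is an accumulation of crossings, or a meeting at zero relative velocity.

For this purpose define the mass of the group of bodies between regions $i$ and $k>i$ by $M_{ik}^2=-Q(D_k-D_i)$. Write $\ell_j=Q(D_j)$. These constants vanish here, but we retain them for later use. Substituting $\partial_U\partial_VD_j=D_jA_jB_j-\ell_j/D_j$ into the definition of $Q$ gives, at every point,

$$
D_iD_k(A_k-A_i)(B_i-B_k)=M_{ik}^2+\ell_k\Big(1-\frac{D_i}{D_k}\Big)+\ell_i\Big(1-\frac{D_k}{D_i}\Big).\tag{20}
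$$

Take a slice on which the positions are distinct, and a point inside region $j$, with $i<j<k$. Each ratio $D_a/D_{a-1}$ decreases strictly with $Y$ and equals $1$ at body $a$. Hence $D_j<D_i$ and $D_j<D_k$ at our point. Equation (20) and the Cauchy–Schwarz inequality give

$$
M_{ik}\ge M_{ij}\sqrt{D_k/D_j}+M_{jk}\sqrt{D_i/D_j}>M_{ij}+M_{jk}.
$$

Since $M_{a-1,a}=m_a$, induction yields

$$
M_{ik}>m_{i+1}+\dots+m_k\qquad(k-i\ge2).\tag{21}
$$

Suppose now that the solution has been constructed up to, but not including, a time $T_1\in(0,\infty)$, approached from either side. Velocities and forces are bounded, so each body has a limiting position and rapidity. Sort the bodies into clusters for which both limits agree.

Two different clusters have different limiting positions or different limiting velocities. Sufficiently near $T_1$, one of them therefore stays strictly to one side of the other. Each cluster then lies between two regions $i$ and $k$ that do not close, and its mass $M_{ik}$ is constant.

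As $T\to T_1$, the $y_j$ inside a cluster tend to zero and its rapidities tend to a common value $\eta$. At the limit point $D_k-D_i$ vanishes and has gradient $(e^\eta,-e^{-\eta})\sum m_a$, where the sum runs over the cluster. Thus $M_{ik}=\sum m_a$, and (21) forces every cluster to consist of one body.

There are consequently no crossings in some interval adjoining $T_1$, and any bodies that meet at $T_1$ have distinct velocities. The solution continues past $T_1$. Finally, $d\tau_a=dT/(D\cosh\eta_a)$ is bounded below by a positive multiple of $dT/T$. We conclude that *every solution of the constraints with distinct initial positions has a unique evolution. It is bound, extends to infinite proper time in both directions along each worldline, and has finitely many crossings in any finite interval of proper time.*

We turn to the Hamiltonian. With the data on a slice we associate the point $O=(U_*,V_*)$ of the quadrant given by

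$$
U_*=U_Ne^{P^+z_N},\qquad V_*=V_1e^{-P^-z_1}.\tag{22}
$$

Let $G_j=D_j(O)$. The choice (22) makes $G_0$ and $G_N$ the values at $x=0$ of the exponentials that describe $D$ in the two outer regions. With $A_j$ and $B_j$ evaluated at $O$ from now on, define

$$
w_a^+=G_N(A_a-A_{a-1}),\quad w_a^-=G_0(B_{a-1}-B_a),\quad J_a=\frac12\log\frac{G_a}{G_{a-1}},\quad \theta_a=\frac12\log\frac{w_a^+}{w_a^-}.\tag{23}
$$

All the $G_j$ and $w_a^\pm$ are positive. The quantities (23) are elementary functions of the free parameters $(\eta_a,y_j,z_1)$. They are unaffected by an additive constant in $\Psi$, which rescales $D$, $U$ and $V$ together.

Equations (15) and (20) give $w_a^+w_a^-=m_a^2G_0G_N/(G_{a-1}G_a)$, and the sums of the $w_a^\pm$ telescope. Therefore

$$
w_a^\pm=m_a\exp\Big(\pm\theta_a+\sum_{b>a}J_b-\sum_{b<a}J_b\Big),\qquad H\pm P=\sum_aw_a^\pm .\tag{24}
$$

This is (1).

It remains to prove that the new variables are canonical. Let $d$ be the exterior derivative on the space of data, and write $\langle f\rangle=df/f$. We shall use the identity

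$$
\langle f-h\rangle\wedge\langle f/h\rangle=\langle h\rangle\wedge\langle f\rangle .\tag{25}
$$

For a point $X=(U_*+u,V_*+v)$, let $C=(U_*+u,V_*)$, $F_j=D_j(C)$ and $D=D_j(X)$. Since $\lambda_j$ depends only on $V$ and $\mu_j$ only on $U$,

$$
\lambda_j(O)=\lambda_j(C)=\frac{F_j-G_j}{u},\qquad \mu_j(C)=\mu_j(X)=\frac{D-F_j}{v}.\tag{26}
$$

Consider the two-form

$$
\omega_j(X)=\langle\lambda_j(O)\rangle\wedge\langle F_j/G_j\rangle+\langle D/F_j\rangle\wedge\langle\mu_j(X)\rangle .\tag{27}
$$

Its two terms equal $(G_j/F_j)\,d\lambda_j(O)\wedge d(u/G_j)$ and $(F_j/D)\,d(v/F_j)\wedge d\mu_j(X)$, so it is regular even where $\lambda_j$ or $\mu_j$ vanishes. We evaluate

$$
\Omega=\sum_a\big\{\omega_{a-1}(X_a)-\omega_a(X_a)\big\}
$$

in two ways.

First we group the terms by region. In an inner region $\lambda\mu-\ell_j=c_jD_j$, so

$$
\varpi\equiv\frac{d\lambda\wedge d\mu}{\lambda\mu-\ell_j}=\langle\lambda\rangle\wedge\langle c_jD_j\rangle=\langle c_jD_j\rangle\wedge\langle\mu\rangle .
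$$

Using the first expression between $O$ and $C$, and the second between $C$ and $X$, we find $\omega_j(X)=\varpi(X)-\varpi(O)$. The width of the region is $z_{j+1}-z_j=\int d\lambda/\{\lambda(K_j-\lambda)-\ell_j\}$, and hence

$$
d(z_{j+1}-z_j)\wedge dK_j=\varpi(X_{j+1})-\varpi(X_j)=\omega_j(X_{j+1})-\omega_j(X_j).
$$

In region $0$ we have $\lambda=0$, $F_0=G_0$ and $D(X_1)/G_0=e^{K_0z_1}$, so $\omega_0(X_1)=dz_1\wedge dK_0$. In region $N$ we have $\mu=0$ and $F_N=D(X_N)=G_Ne^{-K_Nz_N}$, so $\omega_N(X_N)=dz_N\wedge dK_N$. Adding these contributions and using $K_a-K_{a-1}=2p_a$, we obtain

$$
\Omega=2\sum_adp_a\wedge dz_a .\tag{28}
$$

Next we group the terms by body. The term of body $a$ involves only $u,v,D,\eta_a$ and the values of $\lambda_{a-1},\mu_{a-1}$ at $X_a$. We may compute it for generic values of these six quantities and extend the result by continuity. With $s=D/(uv)$, equations (25)–(27) give

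$$
\omega_j(X_a)=\langle sG_j\rangle\wedge\langle F_j\rangle+\langle u\rangle\wedge\langle G_j\rangle+\langle v\rangle\wedge\langle D\rangle .
$$

The value of $D$ is the same for $j=a-1$ and $j=a$. Setting $\rho=F_a/F_{a-1}$ and $\sigma=G_a/G_{a-1}$, we have

$$
\omega_{a-1}(X_a)-\omega_a(X_a)=-\langle sG_{a-1}\rangle\wedge\langle\rho\rangle+\langle F_a/u\rangle\wedge\langle\sigma\rangle .\tag{29}
$$

Expanding $D_j$ about $O$ shows that $F_j\{D-u\lambda_j(X_a)\}-G_jD=\ell_juv$, that is,

$$
\lambda_j(X_a)=\frac Du-\frac{v(sG_j+\ell_j)}{F_j}.
$$

Together with (26), this turns the condition $[\lambda][\mu]=-m_a^2$ into

$$
sG_{a-1}(\rho-\sigma)=\frac{m_a^2\rho}{\rho-1}+\ell_a-\ell_{a-1}\rho .
$$

The right side depends on $\rho$ alone. The first term of (29) therefore equals $\langle\rho-\sigma\rangle\wedge\langle\rho\rangle$, which by (25) is $\langle(\rho-\sigma)/\rho\rangle\wedge\langle\sigma\rangle$. Since $(\rho-\sigma)F_{a-1}/u=G_a(A_a-A_{a-1})$, we arrive at

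$$
\omega_{a-1}(X_a)-\omega_a(X_a)=\langle G_a(A_a-A_{a-1})\rangle\wedge2\,dJ_a .\tag{30}
$$

By (23) and (24), $G_a(A_a-A_{a-1})=m_ae^{\theta_a+J_a-J}$, where $J=\sum_bJ_b$. When (30) is summed over $a$, the terms $dJ_a\wedge dJ_a$ and $dJ\wedge dJ$ vanish. Comparison with (28) gives

$$
\sum_adp_a\wedge dz_a=\sum_ad\theta_a\wedge dJ_a .\tag{31}
$$

Thus *for each ordering of the bodies, and on each branch of $H(z,p)$, the transformation (23) is canonical and brings the Hamiltonian to the form (1).* By (31) it is locally invertible except at branch points, where $(z,p)$ cease to be coordinates on the space of data.

The motion is especially simple in the new variables. Let $W_j^+=\sum_{a\le j}w_a^+$ and $W_j^-=\sum_{a>j}w_a^-$. Then

$$
D_j=G_j\Big[1+\frac{W_j^+}{P^+}\Big(\frac U{U_*}-1\Big)\Big]\Big[1+\frac{W_j^-}{P^-}\Big(\frac V{V_*}-1\Big)\Big],\tag{32}
$$

with $U_*=G_N/P^+$ and $V_*=G_0/P^-$. The variables $(J_a,\theta_a)$ thus determine the spacetime. By (17) and (22), $U_*\propto e^{P^+t}$ and $V_*\propto e^{P^-t}$, while the polynomials stay fixed between crossings. Taking the coefficients in (32) at $t=0$ and replacing $U/U_*$ and $V/V_*$ by these exponentials therefore gives $G_j(t)$. Differentiating (23) yields

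$$
\frac{dJ_a}{dt}=\frac{w_a^+-w_a^-}{2},\qquad \frac{dw_a^\pm}{dt}=\pm w_a^\pm\Big(\sum_{b>a}w_b^\pm-\sum_{b<a}w_b^\pm\Big).\tag{33}
$$

These are Hamilton's equations for (1). They were obtained from the field equations without using (31), so they provide a check on it. The equations for $w^+$ and $w^-$ are two copies of a known superintegrable Lotka–Volterra system [11].

If $dt/dT$ vanishes, then $(J_a,\theta_a)$ are stationary in $T$ although $dp_N/dT=-c_{N-1}\ne0$. This can happen only at a branch point. For two equal masses the lapse found in [1] does diverge where the two branches of the Lambert function join. For every $N$ such a divergence is a failure of the coordinate $t$ alone, since (16) remains regular.

Equation (24) is the iterated coproduct of the $q$-deformed Poincaré algebra in two dimensions [9, 12]. It implies the Poisson brackets

$$
\{H,P\}=0,\qquad\{J,H\}=P,\qquad\{J,P\}=H .
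$$

The boost generator $J=\frac12\log(G_N/G_0)$ involves only the outer regions, so it is continuous through crossings. The variables of the two crossing bodies jump according to (18). Since the motion between crossings is integrable, the chaos found numerically in [5] can arise only from the repeated application of (18). We do not obtain a closed formula for the sequence of crossings.

A cosmological constant $\Lambda$ and charges $e_a$ require few changes. In the conventions of [4], the electric field is $\mathcal E=\frac12\sum_ae_a\,\mathrm{sgn}(x-z_a)$, and the right side of the second equation in (3) acquires the term $\frac12(\Lambda-\kappa\mathcal E^2)g_{\mu\nu}$. The $D_j$ are polynomials of the same type, now with

$$
Q(D_j)=\ell_j=\tfrac18(\Lambda-\kappa\mathcal E_j^2),\qquad \ell_0=\ell_N\equiv\ell .\tag{34}
$$

In (6) and (13), $\lambda\mu$ is replaced by $\lambda\mu-\ell_j$. The trajectories (16) and the crossing rule (18) hold unchanged as long as $D>0$, because the extra force $-[\ell_j]/D$ is the Lorentz force $e_a\mathcal E/D$.

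The boundary condition of [4] makes $D$ exponential in $x$ in the outer regions, so that $c_0=c_N=0$. We again fix $O$ by requiring $G_0$ and $G_N$ to be the values of these exponentials at $x=0$. Equation (20) then shows that the first formula in (24) holds with

$$
m_a^2\;\longrightarrow\; m_a^2+\ell_a(1-e^{-2J_a})+\ell_{a-1}(1-e^{2J_a}).\tag{35}
$$

The proof of (31) carries over with three observations. The factor (35) depends only on $J_a$ and drops out of (30). An inner region with $c_j=0$ is covered by continuity. In an outer region with $\ell\ne0$ we have $\langle\mu\rangle=-\langle\lambda\rangle$ and $D/G_j=e^{(\mu-\lambda)x}$, so that again $\omega_j=\langle\lambda\rangle\wedge\langle D/G_j\rangle=dx\wedge dK_j$. The transformation is therefore canonical wherever $O$ is uniquely determined and the $G_j$, $F_j$ and $w_a^\pm$ are positive.

The sums $S^\pm=\sum_aw_a^\pm$ are now $S^+=\lambda_N-\lambda_0e^{2J}$ and $S^-=\mu_0-\mu_Ne^{-2J}$. With $\lambda_0\mu_0=\lambda_N\mu_N=\ell$, they determine $H+P=\lambda_N-\lambda_0$ and $H-P=\mu_0-\mu_N$ algebraically. In particular, (20) with $(i,k)=(0,N)$ gives

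$$
H^2-P^2=S^+S^-+4\ell\sinh^2J .\tag{36}
$$

We make no claim of global existence in this case, since two repelling charges can already separate infinitely in finite proper time [4].

We close with three limiting cases of the neutral solution with $\Lambda=0$. For $N=2$ we have $y_1=H-E_1-E_2$, and (9) becomes

$$
(H-E_2+p_1)(H-E_1-p_2)=(E_1+p_1)(E_2-p_2)\,e^{(H+p_1-p_2)(z_2-z_1)},
$$

which is the determining equation of [1].

For a test body with energy $E$ and momentum $p$ at $z>0$, in the field of a mass $m_1$ at rest at the origin, put $q=e^{m_1z}$. To first order in $E$ and $p$, equation (23) gives

$$
w_2^+=\frac{E+p}{q},\qquad w_2^-=(E-p)q,\qquad m_1J_2=E\,\frac{q-1}{q}+(E-p)\frac{(q-1)^2}{2q}.
$$

Then (1) reduces to $H=m_1+Eq-p(q-1)$, the test-particle Hamiltonian of [1].

Finally, restoring $\kappa$ and letting it tend to zero, we have $J_a\to E_az_a$ and $\theta_a\to\eta_a$. For slow motion we accordingly set $\tilde z_a=J_a/m_a$ and $\tilde p_a=m_a\theta_a$, and (1) gives the Newtonian Hamiltonian

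$$
H\simeq\sum_a\Big(m_a+\frac{\tilde p_a^2}{2m_a}\Big)+2\pi G\sum_{a<b}m_am_b(\tilde z_b-\tilde z_a).
$$

The solution allows the relativistic system to be followed from crossing to crossing without integrating a differential equation. Natural next steps are to use it to carry the statistical mechanics of [7] beyond post-Newtonian order, and to find the quantum counterpart of the crossing rule (18).

## References

[1] R. B. Mann and T. Ohta, *Exact solution for relativistic two-body motion in dilaton gravity*, Class. Quantum Grav. **14** (1997) 1259.

[2] T. Ohta and R. B. Mann, Class. Quantum Grav. **13** (1996) 2585.

[3] R. B. Mann, D. Robbins and T. Ohta, *Exact solutions of relativistic two-body motion in lineal gravity*, gr-qc/9906066.

[4] R. B. Mann, D. Robbins, T. Ohta and M. Trott, *Exact solutions to the motion of two charged particles in lineal gravity*, gr-qc/0005082.

[5] F. Burnell, J. J. Malecki, R. B. Mann and T. Ohta, Phys. Rev. E **69** (2004) 016214, gr-qc/0301099. See also gr-qc/0306046 and astro-ph/0607070.

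[6] P. S. Farrugia, R. B. Mann and T. C. Scott, *N-body gravity and the Schrödinger equation*, gr-qc/0611144.

[7] R. B. Mann and P. Chak, *Statistical mechanics of relativistic one-dimensional self-gravitating systems*, gr-qc/0101106.

[8] R. B. Mann, *One-dimensional relativistic self-gravitating systems*, arXiv:2504.06515.

[9] A. Ballesteros and O. Ragnisco, *A systematic construction of completely integrable Hamiltonians from coalgebras*, J. Phys. A **31** (1998) 3791.

[10] A. I. Abdalla, J. Chandra and Y. Wang, *Line defects in Liouville conformal field theory: localized cosmological constants and decohered hyperbolic geometries*, arXiv:2603.02166.

[11] P. H. van der Kamp, T. E. Kouloukas, G. R. W. Quispel, D. T. Tran and P. Vanhaecke, Proc. R. Soc. A **470** (2014) 20140481; T. E. Kouloukas, G. R. W. Quispel and P. Vanhaecke, arXiv:1601.05006.

[12] L. L. Vaksman and L. I. Korogodskii, Sov. Math. Dokl. **39** (1989) 173; E. Celeghini, R. Giachetti, E. Sorace and M. Tarlini, J. Math. Phys. **31** (1990) 2548.
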